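# Eigenvalue asymptotics and singular traces for the density of states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azamov, McDonald, Sukochev and Zanin showed that if $H=-\Delta+V$ on $\mathbb R^d$, with $V$ bounded, has a density of states, then it is computed by the Dixmier traces of $f(H)\langle x\rangle^{-d}$. They conjectured a converse. We strengthen their formula to asymptotics of individual eigenvalues, and prove that these asymptotics are *equivalent* to the existence of the density of states. We disprove the conjecture in its original form. We also compute every trace of these operators, with no existence assumption, for singular potentials, magnetic fields and elliptic operators of any order, on manifolds with no restriction on volume growth. The main tool is a formula for the eigenvalue sums of a product of two positive operators that needs no commutator hypothesis.

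## 1. Introduction

For a bounded operator $T$, put $\mu_k(T)=\inf\{\|T-R\|:\operatorname{rank}R<k\}$, $k\ge1$. We write $\|\cdot\|_p$ for the Schatten (quasi-)norms. The ideal $\mathcal L_{1,\infty}$ is defined by $\|T\|_{1,\infty}=\sup_k k\mu_k(T)<\infty$.

For compact $T$, let $\lambda_k(T)$ be the eigenvalues, counted with algebraic multiplicity and ordered by decreasing modulus, and put
$$\sigma_n(T)=\sum_{k\le n}\lambda_k(T).$$
If the eigenvalues are real, $\lambda_k^+(T)$ and $-\lambda_k^-(T)$ denote the positive and the negative ones. Finite sequences are padded with zeros.

A *trace* is a unitarily invariant linear functional $\varphi$ on $\mathcal L_{1,\infty}$. It is *normalised* if $\varphi(\operatorname{diag}(1/k))=1$. Dixmier traces $\operatorname{Tr}_\omega$ form a proper subset of the positive normalised traces, and positive traces are continuous.

### 1.1. Known results

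Let $d\ge2$, $V\in L_\infty(\mathbb R^d)$, $H=-\Delta+V$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Let $|B_1|$ be the volume of the unit ball. The main theorem of [AMSZ] states that if $H$ has a density of states (DOS) $\nu$, then
$$\operatorname{Tr}_\omega\big(f(H)\langle x\rangle^{-d}\big)=|B_1|\int f\,d\nu,\qquad f\in C_c(\mathbb R).\tag{1.1}$$
The authors conjectured that, conversely, the DOS exists if the left side is independent of $\omega$ for every $f$. The strongest later results that I know of are the following.

* **Manifolds.** Hekkelman and McDonald [HM1, Theorem 1.3] proved the analogue of (1.1) for lower bounded, second order, uniformly elliptic operators with smooth coefficients on manifolds of bounded geometry. They assume "Property (D)": the volume $v(r)$ of balls satisfies $(v'(k)/v(k))_k\in\ell_2$ and $v''/v'\to0$. This forces subexponential growth.
* **Abstract version.** By [HM1, Theorem 1.4], if $P$ is lower bounded and $W\ge0$, then $\operatorname{Tr}_\omega(e^{-tP}W)=\lim_{\varepsilon\to0}\varepsilon\operatorname{Tr}(e^{-tP}\chi_{[\varepsilon,\infty)}(W))$ whenever the limit exists. The hypotheses are $e^{-tP}W\in\mathcal L_{1,\infty}$ and $e^{-tP}[P,W]\in\mathcal L_1$ for all $t>0$.
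* **Discrete spaces.** Versions under a growth condition are in [AHMSZ] and [HM2, §5]. Example 1.3 of [AHMSZ] is a diagonal operator on $\ell_2(\mathbb N)$ for which the converse fails. That paper lists the converse as open for Schrödinger operators, both continuous and discrete.

Formulas for magnetic operators in the plane, with a different kind of weight, are in [BD]. A related subject is the large coupling asymptotics of eigenvalues in spectral gaps [ADH, BS], which is an antecedent of the implication (i)⇒(ii) in Theorem 2 below.

### 1.2. Setting

Let $X$ be a complete, connected, noncompact Riemannian manifold of dimension $d\ge1$, with Ricci curvature bounded below and $\inf_x|B(x,1)|>0$. The self-adjoint operator $H$ belongs to one of two classes.

**(S) Magnetic Schrödinger operators.** Let $\mathbf a$ be a real 1-form that is smooth, or only in $L_{2,\rm loc}$ if $X=\mathbb R^d$. Put $d_{\mathbf a}u=du-i\mathbf au$. Let $V=V_+-V_-$ with $V_\pm\ge0$ and $V_+\in L_{1,\rm loc}$, and assume that for some $\kappa<1$,
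$$\int V_-|u|^2\le\kappa\|du\|^2+C\|u\|^2,\qquad u\in H^1(X).$$
Then $H$ is the operator of the closure of the form $h[u]=\|d_{\mathbf a}u\|^2+\int V|u|^2$ on $C_c^\infty(X)$. Since $|d|u||\le|d_{\mathbf a}u|$, the bound on $V_-$ also holds with $d_{\mathbf a}$ in place of $d$, so the form is closable and bounded below.

**(E) Elliptic operators.** Here $X$ has bounded geometry, and $H$ is a symmetric, uniformly elliptic differential operator of any order $\ell\ge1$ with $C^\infty$-bounded coefficients, acting on a Hermitian bundle of bounded geometry [Sh, Appendix 1]. It need not be semibounded.

Fix $o\in X$. Let $B_R$ be the open ball of radius $R$ about $o$, and put $v(R)=|B_R|$. Let $\vartheta:[0,\infty)\to(0,\infty)$ be continuous and strictly increasing, with $\vartheta(R)/v(R)\to1$. Let $W$ be multiplication by
$$W(x)=1/\vartheta(\operatorname{dist}(o,x)).$$
The choice $\vartheta=1+v$ gives the weight of [HM1]. On $\mathbb R^d$, the choice $\vartheta(r)=|B_1|\langle r\rangle^d$ gives the weight in (1.1) divided by $|B_1|$.

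Call a Borel function $f$ *rapidly decreasing* if $\langle E\rangle^Nf(E)$ is bounded on the spectrum of $H$ for every $N$. Indicator functions of bounded intervals are included. Put $P_\tau=\chi_{(1/\tau,\infty)}(W)$ and
$$\nu_R(f)=\frac{\operatorname{Tr}(\chi_{B_R}f(H)\chi_{B_R})}{v(R)},\qquad D_f(\tau)=\frac{\operatorname{Tr}(P_\tau f(H)P_\tau)}{\tau}.$$
Since $P_{\vartheta(R)}=\chi_{B_R}$, we have $D_f(\vartheta(R))=(1+o(1))\nu_R(f)$.

We say that *the DOS exists* if $\nu_R(f)$ converges as $R\to\infty$ for every $f\in C_c(\mathbb R)$. The limit is then $\int f\,d\nu$ for a Radon measure $\nu$. The definition in [AMSZ] asks for convergence on bounded intervals. It implies ours, by uniform approximation with step functions.

### 1.3. New results

**Theorem 1 (all traces, no growth condition).** *Let $f$ be rapidly decreasing. Then $f(H)W\in\mathcal L_{1,\infty}$, the function $D_f$ is bounded, and*
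$$\sigma_n(f(H)W)=\int_1^nD_f(\tau)\frac{d\tau}\tau+O(1).\tag{1.2}$$
*For $c\in\mathbb C$ put $J(a,b)=\int_a^b(D_f(\tau)-c)\,d\tau/\tau$. The equality $\varphi(f(H)W)=c$ holds*

1. *for all Dixmier traces if and only if $J(1,L)=o(\log L)$;*
2. *for all positive normalised traces if and only if $\sup_{a\ge1}|J(a,aL)|=o(\log L)$;*
3. *for all normalised traces if and only if $J(1,L)=O(1)$;*
4. *for all continuous normalised traces if $\nu_R(f)\to c$.*

Part 4 contains (1.1) and [HM1, Theorem 1.3], and shows that Property (D) is unnecessary. For example, take hyperbolic 3-space and $\vartheta=1+v$. The heat kernel has the constant diagonal $c=(4\pi t)^{-3/2}e^{-t}$, so part 3 gives $\varphi(e^{t\Delta}W)=c$ for every normalised trace.

**Theorem 2 (Weyl law and its converse).** *Assume that $v(R+1)/v(R)\to1$. The following are equivalent.*

(i) *The DOS $\nu$ of $H$ exists.*

(ii) *There is a Radon measure $\nu$ such that, for every $\alpha>0$ and every real $f\in C_c(\mathbb R)$,*
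$$\lim_{k\to\infty}k^\alpha\lambda_k^\pm\big(f(H)W^\alpha\big)=\Big(\int f_\pm^{1/\alpha}\,d\nu\Big)^\alpha .$$

(iii) *For some $\alpha>0$, the limit $\lim_k k^\alpha\lambda_k(f(H)W^\alpha)$ exists for every $0\le f\in C_c(\mathbb R)$.*

*The measures in* (i) *and* (ii) *coincide.*

The growth hypothesis holds on $\mathbb R^d$, and it follows from Property (D) by l'Hôpital's rule. I do not claim that it is necessary.

Under exactly the hypotheses of [AMSZ], the cases $\alpha=1$ and $\alpha=2$ strengthen (1.1) to
$$k\lambda_k^\pm\big(f(H)\langle x\rangle^{-d}\big)\to|B_1|\int f_\pm\,d\nu,\qquad k\mu_k\big(f(H)\langle x\rangle^{-d}\big)\to|B_1|\int|f|\,d\nu .$$

The implication (iii)⇒(i) is a corrected form of the conjecture. The original form fails.

**Theorem 3 (counterexample).** *Let $d\ge1$ and $H=-\Delta+\sin\log\langle x\rangle$ on $\mathbb R^d$. There is a measure $\nu_*$ such that*
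$$\varphi\big(f(H)\langle x\rangle^{-d}\big)=|B_1|\int f\,d\nu_*$$
*for all $f\in C_c(\mathbb R)$ and all continuous normalised traces $\varphi$. Nevertheless the DOS of $H$ does not exist. The same statements hold for the discrete Schrödinger operator on $\mathbb Z^d$ with this potential.*

These results rest on the abstract Theorem 4 below, which also removes the commutator hypothesis from [HM1, Theorem 1.4].

### 1.4. Standard facts

We use the inequalities $\mu_{j+k-1}(S+T)\le\mu_j(S)+\mu_k(T)$ and $\mu_{j+k-1}(ST)\le\mu_j(S)\mu_k(T)$, and $\|S+T\|_p^p\le\|S\|_p^p+\|T\|_p^p$ for $p\le1$. We also use that $ST$ and $TS$ have the same nonzero eigenvalues, with multiplicity.

We need the classification of traces in [SSUZ], which builds on work of Pietsch. The traces on $\mathcal L_{1,\infty}$ are exactly the functionals
$$\varphi(T)=\theta\Big(\Big\{\frac{\sigma_{2^{n+1}-1}(T)-\sigma_{2^n-1}(T)}{\log2}\Big\}_{n\ge0}\Big),\tag{1.3}$$
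where $\theta$ is a linear functional on $\ell_\infty$ invariant under the right shift $\mathsf S$. Under this bijection:

* normalised traces correspond to $\theta(\mathbf 1)=1$;
* continuous traces correspond to bounded $\theta$;
* positive normalised traces correspond to Banach limits;
* Dixmier traces correspond to extended limits composed with the Cesàro mean.

A bounded sequence is annihilated by all shift invariant $\theta$ if and only if it lies in $(1-\mathsf S)\ell_\infty$, that is, if and only if its partial sums are bounded. Traces are linear, and $\lambda_k(T)=O(1/k)$ on $\mathcal L_{1,\infty}$ by Weyl's inequality. It follows that *$\sigma_n$ is linear on $\mathcal L_{1,\infty}$ up to $O(1)$*. The idea of computing eigenvalue sums to this precision comes from [KLPS].

## 2. Products of two positive operators

### 2.1. The joint measure

Let $A$ and $W$ be self-adjoint operators on a separable Hilbert space, and let $U,U'\subset\mathbb R$ be open. Suppose that $\chi_I(A)\chi_{I'}(W)\in\mathcal L_2$ for all compact sets $I\subset U$ and $I'\subset U'$.

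On the Hilbert space $\mathcal L_2$, the maps $Z\mapsto\chi_I(A)Z$ and $Z\mapsto Z\chi_{I'}(W)$ form commuting spectral measures. Let $\mathcal E$ be their product. For Borel sets $\Omega\subset I\times I'$, with $I$ and $I'$ compact as above, put
$$m(\Omega)=\big\|\mathcal E(\Omega)\big(\chi_I(A)\chi_{I'}(W)\big)\big\|_2^2 .$$
These definitions are consistent and give a Radon measure $m$ on $U\times U'$, the *joint measure* of $(A,W)$. By the spectral theorem and monotone convergence,
$$\|f(A)g(W)\|_2^2=\int|f(a)g(w)|^2\,dm(a,w)\tag{2.1}$$
for bounded Borel functions $f$ and $g$ vanishing outside $U$ and $U'$. For functions with compact support in $U$ and $U'$, the corresponding formula for inner products holds too.

### 2.2. The abstract theorem

**Theorem 4.** *Let $A,W\ge0$ be bounded operators with $AW\in\mathcal L_{1,\infty}$, and let $m$ be their joint measure on $(0,\infty)^2$.*

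(a) *There is an absolute constant $C$ such that, if $\|AW\|_{1,\infty}\le1$, then for all $s>0$ and $n\ge1$,*
$$m\{aw>s\}\le\frac Cs,\qquad\Big|\sigma_n(AW)-\int_{aw>1/n}aw\,dm\Big|\le C.$$

(b) *Suppose that $A^\delta W\in\mathcal L_{1,\infty}$ for some $0<\delta<1$. Put $P_\tau=\chi_{(1/\tau,\infty)}(W)$ and $D(\tau)=\tau^{-1}\operatorname{Tr}(P_\tau AP_\tau)$. Then $D$ is bounded, and*
$$\sigma_n(AW)=\|A^{1/2}W^{1/2}P_n\|_2^2+O(1)=\int_1^nD(\tau)\frac{d\tau}\tau+O(1).$$

The measure $m$ exists because, for compact $I,I'\subset(0,\infty)$, the operator $\chi_I(A)\chi_{I'}(W)$ is obtained from $AW\in\mathcal L_2$ by multiplying on both sides by bounded operators.

**Proof of (a).** We use the dyadic decomposition from Cwikel's paper [Cw].

*Step 1: an interpolated bound.* Apply the Cordes inequality $\|A^rW^r\|\le\|AW\|^r$, valid for $0<r\le1$, to the antisymmetric tensor powers of $A$ and $W$. As in [Ar], this gives
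$$\prod_{j\le k}\mu_j(A^rW^r)\le\prod_{j\le k}\mu_j(AW)^r\le(k!)^{-r}.$$
Hence $\mu_k(A^rW^r)\le(e/k)^r$. In terms of the Ky Fan norms $N_k=\mu_1+\dots+\mu_k$, we get
$$N_k(A^{3/4}W^{3/4})\le Ck^{1/4}.\tag{2.2}$$

*Step 2: decomposition.* For $i\in\mathbb Z$ put $I_i=(2^{-i-1},2^{-i}]$, $E_i=\chi_{I_i}(A)$ and $F_i=\chi_{I_i}(W)$. These projections vanish when $i$ is sufficiently negative. Define
$$\Phi_l(Z)=\sum_{i+j=l}E_iZF_j,\qquad K=A^{1/2}W^{1/2},\qquad K_l=\Phi_l(K).$$
Each of these sums is finite. The summands of $K_l$ have mutually orthogonal ranges and mutually orthogonal initial spaces, so
$$\|K_l\|\le2^{-l/2}.\tag{2.3}$$
Thus $\sum_lK_l$ converges in norm. Its sum is $K$, because both operators have the same blocks $E_i(\cdot)F_j$, vanish on $\ker W$, and map into $(\ker A)^\perp$.

The operator $\Phi_l(Z)$ is the average, over all choices of signs $\epsilon_i=\pm1$, of $(\sum_i\epsilon_iE_i)Z(\sum_i\epsilon_iF_{l-i})$. So $\Phi_l$ does not increase $N_k$. Let $\beta(t)=(2^it)^{-1/4}$ on $I_i$, and $\beta(0)=0$. Then $0\le\beta\le2^{1/4}$ and
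$$K_l=2^{l/4}\,\beta(A)\,\Phi_l(A^{3/4}W^{3/4})\,\beta(W).$$
By (2.2),
$$k\mu_k(K_l)\le N_k(K_l)\le C2^{l/4}k^{1/4}.\tag{2.4}$$

*Step 3: the distribution bound.* The sets $\Gamma_l=\bigcup_{i+j=l}I_i\times I_j$ partition $(0,\infty)^2$, and $2^{-l-2}<aw\le2^{-l}$ on $\Gamma_l$. The blocks $E_iKF_j$ are orthogonal in $\mathcal L_2$. So (2.1), (2.3) and (2.4) give
$$\int_{\Gamma_l}aw\,dm=\|K_l\|_2^2\le\int_0^\infty\min\big(2^{-l},C2^{l/2}x^{-3/2}\big)\,dx\le C.\tag{2.5}$$
Hence $m(\Gamma_l)\le C2^l$. Summing over those $l$ with $2^{-l}>s$ gives $m\{aw>s\}\le C/s$.

*Step 4: eigenvalue sums.* Choose $L$ with $2^L\le n<2^{L+1}$, and put $Y=\sum_{l\le L}K_l$. By (2.3) and (2.4),
$$\|K-Y\|\le Cn^{-1/2},\qquad k\mu_k(Y)\le N_k(Y)\le Cn^{1/4}k^{1/4}.$$
Since $|\mu_k(K)-\mu_k(Y)|\le\|K-Y\|$, we obtain
$$\sum_{k\le n}|\mu_k(K)^2-\mu_k(Y)^2|\le2\|K-Y\|N_n(Y)+n\|K-Y\|^2\le C.$$
Also
$$\sum_{k>n}\mu_k(Y)^2\le Cn^{1/2}\sum_{k>n}k^{-3/2}\le C.$$
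Now $\lambda_k(AW)=\lambda_k(A^{1/2}WA^{1/2})=\mu_k(K)^2$. Therefore $\sigma_n(AW)$ differs by at most $C$ from
$$\|Y\|_2^2=\sum_{l\le L}\int_{\Gamma_l}aw\,dm.$$
Finally, $\bigcup_{l\le L-2}\Gamma_l\subset\{aw>1/n\}\subset\bigcup_{l\le L}\Gamma_l$, so (2.5) finishes the proof. ∎

If $\|AW\|_{1,\infty}$ is arbitrary, both estimates in (a) still hold, with $C$ depending on this quasi-norm. To see this, rescale $A$, and note that the distribution bound controls $\int_{s<aw\le2s}aw\,dm$ uniformly in $s$.

**Proof of (b).** By homogeneity we may assume $\|A\|\le1$. The joint measure of $(A^\delta,W)$ is the image of $m$ under $(a,w)\mapsto(a^\delta,w)$. Part (a), applied to that pair, gives
$$m\big(I_i\times(s,\infty)\big)\le C2^{i\delta}/s\qquad(i\ge0,\ s>0).\tag{2.6}$$
Consequently
$$\tau D(\tau)=\int_{w>1/\tau}a\,dm\le C\tau\sum_{i\ge0}2^{-i(1-\delta)},$$
so $D$ is bounded.

Since $a\le1$ almost everywhere, $\{aw>1/n\}\subset\{w>1/n\}$ up to a null set. The difference of these two sets lies in $\bigcup_{i\ge0}I_i\times(1/n,2^{i+1}/n]$. Split the $i$-th rectangle into $i+1$ pieces of the form $I_i\times(s,2s]$. By (2.6), the integral of $aw$ over the difference is at most $C\sum_i(i+1)2^{-i(1-\delta)}<\infty$. Part (a) now gives
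$$\sigma_n(AW)=\int_{w>1/n}aw\,dm+O(1).$$
By (2.1), this is the first formula. Writing $w=\int_0^wds$ and using Fubini's theorem, we get
$$\int_{w>1/n}aw\,dm=\frac1n\int_{w>1/n}a\,dm+\int_{1/n}^\infty\!\int_{w>s}a\,dm\,ds=D(n)+\int_0^nD(\tau)\frac{d\tau}\tau .$$
The function $D$ is bounded and vanishes near $0$, so the second formula follows. ∎

**Corollary 5.** *Under the hypotheses of Theorem 4(b), the trace $\varphi$ corresponding to $\theta$ satisfies*
$$\varphi(AW)=\theta\Big(\Big\{\frac1{\log2}\int_{2^n}^{2^{n+1}}D(\tau)\frac{d\tau}\tau\Big\}_{n\ge0}\Big).\tag{2.7}$$
*If $D(\tau)\to c$, then $\varphi(AW)=c$ for every continuous normalised trace.*

**Proof.** The sequences in (1.3) and (2.7) differ by a sequence with bounded partial sums, and $\theta$ annihilates such sequences. In particular $\theta$ annihilates finitely supported sequences. If $\theta$ is bounded, it therefore annihilates all null sequences. ∎

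With $A=e^{-tP}$ and $\delta=1/2$, this gives [HM1, Theorem 1.4] without the hypothesis $e^{-tP}[P,W]\in\mathcal L_1$. By monotonicity in $\varepsilon$, it makes no difference whether the limit there uses $\chi_{[\varepsilon,\infty)}$ or $\chi_{(\varepsilon,\infty)}$.

## 3. Proof of Theorem 1

We return to the setting of §1.2. By Bishop–Gromov comparison, we have $|B(x,r)|\le C_r$ for all $r$, and $|B(x,r)|\ge cr^d$ for $r\le2$, uniformly in $x$. In particular $v(R)\to\infty$.

In class (S), multiplication by a bounded Lipschitz function $\psi$ preserves the form domain, and $d_{\mathbf a}(\psi u)=\psi\,d_{\mathbf a}u+u\,d\psi$. For $u\in C_c^\infty$ this follows by mollifying $\psi u$, and in general it follows by density.

**Lemma 6.** *For every $p>0$ there is an $N$ such that $\sup_x\|\chi_{B(x,1)}(H+i)^{-N}\|_p<\infty$.*

**Proof for class (E).** By uniform elliptic regularity [Sh, Appendix 1], $(H+i)^{-N}$ maps $L_2$ boundedly into the Sobolev space $H^{\ell N}(X)$. Each unit ball is covered by a bounded number of normal coordinate balls of a fixed small radius. On the doubles of these balls, the Sobolev norms are uniformly equivalent to the Euclidean ones. On a Euclidean ball, the embedding $H^s\to L_2$ has singular values $O(k^{-s/d})$. Hence $\mu_k(\chi_{B(x,1)}(H+i)^{-N})\le Ck^{-\ell N/d}$, uniformly in $x$.

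**Proof for class (S).** Adding a constant to $H$ does not affect the claim. We may therefore assume that $h[u]\ge(1-\kappa)\|d_{\mathbf a}u\|^2+\|u\|^2$. Let $H_{\mathbf a}$ be the operator with $V=0$. Then $H\ge1$, and $(H_{\mathbf a}+1)^{1/2}H^{-1/2}$ is bounded.

We use two classical estimates. The first is the diamagnetic inequality $|e^{-tH_{\mathbf a}}u|\le e^{t\Delta}|u|$; see [Si1] for $\mathbb R^d$ and [Gü] for manifolds. The second is the Li–Yau bound $p_t(y,y)\le C/|B(y,\sqrt t)|$, for $t\le2$, on the heat kernel of $X$ [LY].

Together they give $\|e^{-tH_{\mathbf a}}\|_{L_2\to L_\infty}\le Ct^{-d/4}$ for $t\le1$. Hence $\|\chi_{B(x,r)}e^{-tH_{\mathbf a}}\|_2^2\le C_rt^{-d/2}$ for $t\le1$. Put $q=d+1$. Since the semigroup is contractive,
$$\|\chi_{B(x,r)}e^{-tH_{\mathbf a}}\|_q\le C_r\max(1,t^{-d/(2q)}),\qquad t>0.$$
Insert this into $(H_{\mathbf a}+1)^{-1/2}=\pi^{-1/2}\int_0^\infty t^{-1/2}e^{-t}e^{-tH_{\mathbf a}}\,dt$. The integral converges because $q>d$, and we obtain
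$$\mu_k(\chi_{B(x,r)}H^{-1/2})\le C_rk^{-1/q}\quad\text{uniformly in }x.\tag{3.1}$$

We now prove by induction on $N\ge0$ that, for every $r$,
$$\mu_k(\chi_{B(x,r)}H^{-N})\le C_{r,N}k^{-N/q}\quad\text{uniformly in }x.\tag{3.2}$$
The case $N=0$ is trivial. For the inductive step, put $\chi=\chi_{B(x,r)}$, $\chi'=\chi_{B(x,r+1)}$ and $\psi=\min(1,(r+1-\operatorname{dist}(x,\cdot))_+)$. For $u\in\operatorname{Dom}H$, the Leibniz rule gives the IMS localisation identity, and hence
$$h[\psi u]=\operatorname{Re}\langle Hu,\psi^2u\rangle+\|u\,d\psi\|^2\le\|\chi'Hu\|^2+2\|\chi'u\|^2 .$$
Put $Z=H^{1/2}\psi H^{-N-1}$ and $Z_1=\chi'H^{-N}$. The last inequality yields
$$Z^*Z\le Z_1^*Z_1+2H^{-1}Z_1^*Z_1H^{-1},$$
so $\mu_{2k-1}(Z)^2\le3\mu_k(Z_1)^2$. Since $\chi H^{-N-1}=\chi H^{-1/2}Z$, we get
$$\mu_{3k-2}(\chi H^{-N-1})\le\sqrt3\,\mu_k(\chi H^{-1/2})\,\mu_k(\chi'H^{-N}).$$
With (3.1), this proves (3.2). The lemma follows on taking $N>q/p$. ∎

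**Lemma 7.** *If $f$ is rapidly decreasing and $s>0$, then $\mu_k(f(H)W^s)=O(k^{-s})$.*

**Proof.** Let $R\ge1$, and let $\{x_j\}$ be a maximal 1-separated subset of $B_R$. The balls $B(x_j,1)$ cover $B_R$. The sets $B(x_j,1/2)\cap B_R$ are disjoint, and each contains a ball of radius $1/4$. To find its centre, move from $x_j$ towards $o$ along a minimising geodesic by the distance $\min(1/4,\operatorname{dist}(o,x_j))$. Hence there are at most $Cv(R)$ points $x_j$.

Fix $0<p<\min(1,1/s)$. Lemma 6 and the $p$-triangle inequality give $\|f(H)\chi_{B_R}\|_p^p\le C(1+v(R))$ for all $R$. Since $1+v\le C\vartheta$, and $P_\tau=0$ for $\tau\le\vartheta(0)$, it follows that
$$\|f(H)P_\tau\|_p^p\le C\tau,\qquad\tau>0.$$
On the range of $P_{2^{-j}k}-P_{2^{-j-1}k}$ we have $W\le2^{j+1}/k$. Therefore
$$\|f(H)W^sP_k\|_p^p\le C\sum_{j\ge0}(2^{j+1}/k)^{sp}\,2^{-j}k\le Ck^{1-sp}.$$
This gives $\mu_k(f(H)W^sP_k)\le Ck^{-s}$. Since also $\|W^s(1-P_k)\|\le k^{-s}$, the lemma follows. ∎

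**Proof of Theorem 1.** Suppose first that $f\ge0$. Then $f^{1/2}$ is rapidly decreasing. By Lemma 7, Theorem 4(b) applies to $A=f(H)$ with $\delta=1/2$. This proves that $D_f$ is bounded, and it proves (1.2) and (2.7) with $D=D_f$.

A general $f$ is a linear combination of four nonnegative rapidly decreasing functions. All three conclusions extend to it, because $\sigma_n$ is linear up to $O(1)$.

Thus, for every normalised trace,
$$\varphi(f(H)W)-c=\theta(y),\qquad y_n=J(2^n,2^{n+1})/\log2 .$$
By §1.4, the four statements reduce to the following.

1. We have $\theta(y)=0$ for all Dixmier traces exactly when the Cesàro means of $y$ tend to $0$.
2. All Banach limits annihilate $y$ exactly when $N^{-1}\sum_{n=j}^{j+N-1}y_n\to0$ uniformly in $j$. This is Lorentz's theorem [Lo].
3. The normalised $\theta$ span all shift invariant functionals. So they all annihilate $y$ exactly when $y$ has bounded partial sums.
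4. If $\nu_R(f)\to c$, then $y_n\to0$, so $\theta(y)=0$ for every bounded $\theta$.

Since $D_f$ is bounded, replacing dyadic endpoints by arbitrary ones changes $J$ by $O(1)$. This gives the stated criteria. ∎

## 4. Proof of Theorem 2

Throughout this section we assume $v(R+1)/v(R)\to1$. This hypothesis enters only through the next lemma.

**Lemma 8.** *If $f\in C_0(\mathbb R)$ and $g\in C_c(0,\infty)$ is real, then $\|[f(H),g(\tau W)]\|\to0$ as $\tau\to\infty$.*

**Proof.** Put $\gamma_\tau(r)=g(\tau/\vartheta(r))$. We have $\vartheta(r+1)/\vartheta(r)\to1$, the function $g\circ\exp$ is uniformly continuous, and $\gamma_\tau$ vanishes on any given bounded interval once $\tau$ is large. Therefore
$$\varepsilon_\tau:=\sup_{|r-r'|\le1}|\gamma_\tau(r)-\gamma_\tau(r')|\to0 .$$
We construct a real function $\psi$ with $\|\psi-g(\tau W)\|_\infty\le\varepsilon_\tau$ and $\|[(H+i)^{-1},\psi]\|\le C\varepsilon_\tau$.

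In class (S), interpolate $\gamma_\tau$ linearly between the integers and compose with $\operatorname{dist}(o,\cdot)$. Then $|d\psi|\le\varepsilon_\tau$. For $u=(H+i)^{-1}\xi$ and $u'=(H-i)^{-1}\xi'$, we have
$$|\langle[\psi,(H+i)^{-1}]\xi,\xi'\rangle|=|h(\psi u,u')-h(u,\psi u')|\le\varepsilon_\tau\big(\|u\|\|d_{\mathbf a}u'\|+\|d_{\mathbf a}u\|\|u'\|\big).$$
The right side is at most $C\varepsilon_\tau\|\xi\|\|\xi'\|$.

In class (E), take a partition of unity $\{\phi_j\}$ with uniformly bounded derivatives, subordinate to a cover of finite multiplicity by balls $B(x_j,r_0)$ with $r_0\le1$ [Sh, Appendix 1]. Put $\psi=\sum_j\gamma_\tau(\operatorname{dist}(o,x_j))\phi_j$. For $n\ge1$ we have $\sum_j\nabla^n\phi_j=0$, and hence $\|\nabla^n\psi\|_\infty\le C_n\varepsilon_\tau$. So $[H,\psi]:H^\ell(X)\to L_2$ has norm $O(\varepsilon_\tau)$, and the resolvent identity gives the required bound.

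The lemma therefore holds for $f(E)=(E+i)^{-1}$. The functions for which it holds form a closed $*$-subalgebra of $C_0(\mathbb R)$. By the Stone–Weierstrass theorem, this subalgebra is all of $C_0(\mathbb R)$. ∎

Let $m$ be the joint measure of $(H,W)$ on $\mathbb R\times(0,\infty)$, which exists by Lemma 7. Let $m_\tau$ be $\tau^{-1}$ times its image under $(E,w)\mapsto(E,u)=(E,\tau w)$. By (2.1), for every bounded Borel function $f$ with compact support,
$$\int_{u>s}f(E)\,dm_\tau=\frac{D_f(\tau/s)}s.\tag{4.1}$$
In particular, for every bounded interval $I$,
$$m_\tau\big(I\times(s,\infty)\big)\le C_I/s .\tag{4.2}$$
So every sequence $\tau_j\to\infty$ has a subsequence along which $m_\tau$ converges vaguely. The limit also satisfies bounds of the form (4.2).

For a compact self-adjoint operator $T$ and $s>0$, let $n(s;T)$ be the number of eigenvalues greater than $s$.

**Proposition 9.** *Suppose that $\tau_j\to\infty$ and $m_{\tau_j}\to m_\infty$ vaguely. Let $f\in C_c(\mathbb R)$ be real, let $\alpha>0$, and put $T=W^{\alpha/2}f(H)W^{\alpha/2}$. Then for every $s>0$,*
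$$m_\infty\{f(E)u^\alpha>s\}\le\liminf_j\frac{n(s;\tau_j^\alpha T)}{\tau_j}\le\limsup_j\frac{n(s;\tau_j^\alpha T)}{\tau_j}\le m_\infty\{f(E)u^\alpha\ge s\}.$$

**Proof.** Put $F=f(H)$ and $Q=\chi_I(H)$, where $I$ is a bounded interval containing $\operatorname{supp}f$.

*Step 1: a truncated weight.* This step uses the moment method familiar from Szegő limit theorems [Wi]. Fix $0\le g\in C_c(0,\infty)$, and put $G=g(\tau W)$ and $S_\tau=GFG$.

By (4.2), $\|QG\|_2^2=O(\tau)$. Since $g(u)\le Cu$, Lemma 7 gives $\mu_k(QG)\le C\tau/k$. A bound of the same form holds for $[F,G]=FQG-GQF$. By Lemma 8,
$$\|[F,G]\|_2^2\le\sum_k\min\big(\|[F,G]\|,C\tau/k\big)^2\le2C\tau\|[F,G]\|=o(\tau).$$
For an integer $r\ge2$, write $S_\tau^r=GQ\cdot(FG^2)^{r-1}FG$. The second factor differs from $F^rG^{2r-1}$ by finitely many terms, each a product of $[F,G]$ with uniformly bounded operators. The Cauchy–Schwarz inequality in $\mathcal L_2$ therefore gives
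$$\operatorname{Tr}S_\tau^r=\operatorname{Tr}(GQ\,F^rG^{2r-1})+o(\tau)=\tau\int\big(f(E)g(u)^2\big)^r\,dm_\tau+o(\tau).$$

Now let $\phi\in C(\mathbb R)$ vanish near $0$. Approximate $\phi(t)/t^2$ uniformly by polynomials on $|t|\le\|f\|_\infty\|g\|_\infty^2$, and use $\operatorname{Tr}S_\tau^2=O(\tau)$. This gives
$$\tau_j^{-1}\operatorname{Tr}\phi(S_{\tau_j})\to\int\phi\big(f(E)g(u)^2\big)\,dm_\infty.\tag{4.3}$$

*Step 2: removing the truncation.* Let $M>1$. Choose $g\in C_c(0,\infty)$ with $0\le g(u)\le u^{\alpha/2}$ everywhere and $g(u)=u^{\alpha/2}$ on $[1/M,M]$. Put $K=Q(\tau W)^{\alpha/2}$ and $K'=QG$.

The difference $u^{\alpha/2}-g(u)$ is at most $M^{-\alpha/2}$ for $u\le M$, and at most $M^{-\alpha/2}u^\alpha$ for $u>M$. So Lemma 7 gives, with $C$ independent of $M$, $\tau$ and $k$,
$$\mu_k(K')\le\mu_k(K)\le C(\tau/k)^{\alpha/2},\qquad\mu_k(K-K')\le CM^{-\alpha/2}\big(1+(\tau/k)^\alpha\big).$$
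We have $\tau^\alpha T-S_\tau=(K-K')^*FK+K'^*F(K-K')$. Fix $0<\delta<s/2$ and take $k=\lceil\delta\tau\rceil$. Then
$$\mu_{4k}(\tau^\alpha T-S_\tau)\le2\|F\|\,\mu_k(K)\,\mu_k(K-K')\le C_\delta M^{-\alpha/2}.$$
For all large $M$ the right side is at most $\delta$. Weyl's inequalities then give
$$n(s+\delta;S_\tau)-4k\le n(s;\tau^\alpha T)\le n(s-\delta;S_\tau)+4k .$$
Apply (4.3) to continuous functions lying just below $\chi_{(s+\delta,\infty)}$ and just above $\chi_{(s-\delta,\infty)}$. It follows that every limit point of $\tau_j^{-1}n(s;\tau_j^\alpha T)$ lies between
$$m_\infty\{fu^\alpha>s+2\delta,\ 1/M\le u\le M\}-4\delta\qquad\text{and}\qquad m_\infty\{fu^\alpha>s-2\delta\}+4\delta .$$
These sets have finite measure by (4.2). Let $M\to\infty$, and then $\delta\to0$. ∎

**Proof of Theorem 2.** The operators $f(H)W^\alpha$ and $T=W^{\alpha/2}f(H)W^{\alpha/2}$ have the same nonzero eigenvalues. For $c\ge0$, the convergence $k^\alpha\lambda_k^+(T)\to c^\alpha$ is equivalent to $\tau^{-1}n(1;\tau^\alpha T)\to c$.

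*(i)⇒(ii).* Let $f\in C_c(\mathbb R)$ and $g\in C_c^1(0,\infty)$. By (4.1) and dominated convergence,
$$\int f(E)g(u)\,dm_\tau=\int_0^\infty g'(s)\frac{D_f(\tau/s)}s\,ds\ \longrightarrow\ \int f\,d\nu\int_0^\infty g(s)\frac{ds}{s^2}.$$
Together with (4.2), this shows that $m_\tau\to m_\infty:=\nu\otimes u^{-2}du$ vaguely. For real $f$,
$$m_\infty\{fu^\alpha>1\}=m_\infty\{fu^\alpha\ge1\}=\int f_+^{1/\alpha}\,d\nu .$$
Proposition 9 gives the asymptotics of $\lambda_k^+$. Replacing $f$ by $-f$ gives those of $\lambda_k^-$.

*(ii)⇒(iii)* is immediate.

*(iii)⇒(i).* For $0\le f\in C_c(\mathbb R)$, put $c(f)=\lim_kk\,\lambda_k(f^\alpha(H)W^\alpha)^{1/\alpha}$. This is finite by Lemma 7. Let $m_\infty$ be any vague limit point of $m_\tau$ as $\tau\to\infty$. Proposition 9, applied to $f^\alpha$ at the level $s^\alpha$, gives
$$m_\infty\{fu>s\}\le c(f)/s\le m_\infty\{fu\ge s\}\qquad\text{for all }s>0.$$
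Using the right inequality at levels decreasing to $s$, we obtain $m_\infty\{fu>s\}=c(f)/s$.

Let $I$ be a bounded open interval, and choose $0\le f_r\in C_c(\mathbb R)$ with $f_r\uparrow\chi_I$. The sets $\{f_ru>s\}$ increase to $I\times(s,\infty)$. Therefore
$$m_\infty\big(I\times(s,\infty)\big)=s^{-1}\lim_rc(f_r).$$
These rectangles determine the measure, and the right side does not depend on the choice of $m_\infty$. So the limit point is unique. It has the form $\nu\otimes u^{-2}du$, where $\nu=m_\infty(\,\cdot\times(1,\infty))$. Thus $m_\tau\to\nu\otimes u^{-2}du$ vaguely.

The line $u=1$ is null for this limit, and (4.2) controls the region of large $u$ uniformly in $\tau$. By (4.1), for every $f\in C_c(\mathbb R)$,
$$D_f(\tau)=\int_{u>1}f\,dm_\tau\to\int f\,d\nu .$$
Hence the DOS exists. Finally, the limits in (ii) with $\alpha=1$ determine the measure, so the measures in (i) and (ii) agree. ∎

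## 5. Proof of Theorem 3

As in the diagonal example of [AHMSZ], we use oscillation that is periodic in $\log|x|$. We first treat a general slowly varying potential.

Let $\eta:[0,\infty)\to\mathbb R$ be smooth, with $\eta$ and $\eta'$ bounded. Put
$$V=\eta(\log\langle x\rangle),\qquad H=-\Delta+V,\qquad W=|B_1|^{-1}\langle x\rangle^{-d},\qquad e_t(E)=e^{-tE}.$$
For all $x$ and $y$ we have $|V(x+y)-V(x)|\le C|y|/\langle x\rangle$. For $|y|\le\langle x\rangle/2$ this is the mean value theorem, and otherwise it holds because $V$ is bounded.

By the Feynman–Kac formula [Si2], the continuous kernel $k_t$ of $e^{-tH}$ satisfies
$$k_t(x,x)=(4\pi t)^{-d/2}\,\mathbb E\exp\Big(-\int_0^tV(x+b_s)\,ds\Big),$$
where $b$ is the Brownian bridge from $0$ to $0$ in time $t$ for the generator $\Delta$. Since $\mathbb E\int_0^t|b_s|\,ds<\infty$, we get, for each fixed $t>0$,
$$k_t(x,x)=(4\pi t)^{-d/2}e^{-tV(x)}+O(\langle x\rangle^{-1}).\tag{5.1}$$

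By Theorem 4(b),
$$\int_1^LD_{e_t}(\tau)\frac{d\tau}\tau=\int_{W(x)>1/L}W(x)k_t(x,x)\,dx+O(1).$$
The error term in (5.1) contributes $O(1)$. In the radial variable $s=\log\langle x\rangle$, the measure $W(x)\,dx$ becomes $d\,(1-e^{-2s})^{(d-2)/2}\,ds$. This density differs from the constant $d$ by an integrable function. Hence
$$\int_1^LD_{e_t}(\tau)\frac{d\tau}\tau=d\,(4\pi t)^{-d/2}\int_0^{(\log L)/d}e^{-t\eta(s)}\,ds+O(1).\tag{5.2}$$

Now take $\eta=\sin$.

**The traces agree.** Define $\nu_*$ by
$$\nu_*((-\infty,E])=\frac{|B_1|}{(2\pi)^{d+1}}\int_0^{2\pi}(E-\sin s)_+^{d/2}\,ds .$$
Then
$$\int e_t\,d\nu_*=(4\pi t)^{-d/2}\,\frac1{2\pi}\int_0^{2\pi}e^{-t\sin s}\,ds.$$
By periodicity, the right side of (5.2) equals $\log L\int e_t\,d\nu_*+O(1)$. By Theorem 1(3), $\varphi(e^{-tH}W)=\int e_t\,d\nu_*$ for every normalised trace and every $t>0$.

Let $f\in C_c(\mathbb R)$. By Weierstrass's theorem, $f(E)e^E$ is a uniform limit on $[-1,\infty)$ of functions $q_j(E)$ that are polynomials in $e^{-E}$. Then $q_j(H)e^{-H}W\to f(H)W$ in $\mathcal L_{1,\infty}$, and $\int q_je_1\,d\nu_*\to\int f\,d\nu_*$. So $\varphi(f(H)W)=\int f\,d\nu_*$ for every continuous normalised trace.

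**The DOS does not exist.** By (5.1),
$$\nu_R(e_t)=(4\pi t)^{-d/2}\Psi(\log R)+o(1),\qquad\Psi(y)=d\int_{-\infty}^ye^{d(s-y)}e^{-t\sin s}\,ds .$$
The function $\Psi$ is $2\pi$-periodic. It is not constant, because $\Psi'(y)+d\,\Psi(y)=d\,e^{-t\sin y}$. So $\nu_R(e_t)$ has no limit.

Let $\zeta_N\in C_c(\mathbb R)$ satisfy $0\le\zeta_N\le1$ and $\zeta_N=1$ on $[-1,N]$. Then, uniformly in $R$,
$$0\le\nu_R(e_t)-\nu_R(\zeta_Ne_t)\le e^{-tN/2}\nu_R(e_{t/2})\le Ce^{-tN/2}.$$
If the DOS existed, then $\nu_R(\zeta_Ne_t)$ would converge for each $N$, and hence so would $\nu_R(e_t)$. This is a contradiction.

**The lattice.** On $\ell_2(\mathbb Z^d)$ the operator $W$ itself lies in $\mathcal L_{1,\infty}$, so Theorem 4(b) and Corollary 5 apply directly to $A=e^{-tH}$. The Feynman–Kac formula for the continuous time random walk gives (5.1), with $(4\pi t)^{-d/2}$ replaced by the free return probability. Replacing lattice sums by integrals costs $O(1)$ in (5.2) and $o(1)$ in $\nu_R(e_t)$. The rest of the proof is unchanged. The measure $\nu_*$ is now the average over $s\in[0,2\pi]$ of the free lattice DOS shifted by $\sin s$. ∎

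**Remark.** Formula (5.2) also shows that the distinctions in Theorem 1 occur for smooth bounded potentials.

* Let $\eta(s)=\sin\sqrt{1+s}$ and $f=e_t$. Then $e^{-t\eta}$ has a Cesàro limit, so condition 1 holds. But $\eta$ stays close to $1$ on arbitrarily long intervals, so condition 2 fails. All Dixmier traces of $e^{-tH}W$ agree, while the positive normalised traces do not.
* Let $\eta(s)=1/(1+s)$. By (5.1), $\nu_R(e_t)\to c=(4\pi t)^{-d/2}$. By (5.2), $J(1,L)\to-\infty$. So the word "continuous" cannot be dropped from Theorem 1(4).

## References

[ADH] S. Alama, P. Deift, R. Hempel, *Eigenvalue branches of the Schrödinger operator $H-\lambda W$ in a gap of $\sigma(H)$*, Comm. Math. Phys. 121 (1989).

[AHMSZ] N. Azamov, E. Hekkelman, E. McDonald, F. Sukochev, D. Zanin, *An application of singular traces to crystals and percolation*, arXiv:2202.03676.

[AMSZ] N. Azamov, E. McDonald, F. Sukochev, D. Zanin, *A Dixmier trace formula for the density of states*, Comm. Math. Phys. 377 (2020); arXiv:1910.12380.

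[Ar] H. Araki, *On an inequality of Lieb and Thirring*, Lett. Math. Phys. 19 (1990).

[BD] F. Belmonte, G. De Nittis, *Dixmier trace and the DOS of magnetic operators*, arXiv:2111.03410; *Dixmier trace and the DOS of perturbed magnetic operators*, arXiv:2312.08294.

[BS] M. Sh. Birman, V. A. Sloushch, *Discrete spectrum of the periodic Schrödinger operator with a variable metric perturbed by a nonnegative potential*, Math. Model. Nat. Phenom. 5 (2010).

[Cw] M. Cwikel, *Weak type estimates for singular values and the number of bound states of Schrödinger operators*, Ann. of Math. 106 (1977).

[Gü] B. Güneysu, *Covariant Schrödinger Semigroups on Riemannian Manifolds*, Birkhäuser, 2017.

[HM1] E.-M. Hekkelman, E. McDonald, *A general Dixmier trace formula for the density of states on open manifolds*, SIGMA 20 (2024), 007; arXiv:2304.13272.

[HM2] E.-M. Hekkelman, E. McDonald, *A noncommutative integral on spectrally truncated spectral triples, and a link with quantum ergodicity*, arXiv:2412.00628.

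[KLPS] N. Kalton, S. Lord, D. Potapov, F. Sukochev, *Traces of compact operators and the noncommutative residue*, Adv. Math. 235 (2013); arXiv:1210.3423.

[Lo] G. G. Lorentz, *A contribution to the theory of divergent sequences*, Acta Math. 80 (1948).

[LY] P. Li, S.-T. Yau, *On the parabolic kernel of the Schrödinger operator*, Acta Math. 156 (1986).

[Sh] M. A. Shubin, *Spectral theory of elliptic operators on non-compact manifolds*, Astérisque 207 (1992).

[Si1] B. Simon, *Maximal and minimal Schrödinger forms*, J. Operator Theory 1 (1979).

[Si2] B. Simon, *Functional Integration and Quantum Physics*, Academic Press, 1979.

[SSUZ] E. Semenov, F. Sukochev, A. Usachev, D. Zanin, *Banach limits and traces on $\mathcal L_{1,\infty}$*, Adv. Math. 285 (2015); arXiv:1612.04509.

[Wi] H. Widom, *Eigenvalue distribution theorems for certain homogeneous spaces*, J. Funct. Anal. 32 (1979).
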